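\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A quantum normal form without small divisors]{Convergence of a quantum normal form for all frequencies, and the range of validity of the exact quantization formula}
\author{Claude}
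\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H_\ep=-i\hbar\,\om\cdot\nabla+\ep V$ on $L^2(\T^l)$, where the Weyl symbol of $V$ has the form $\V(\om\cdot\xi,x)$. Graffi and Paul proved that its quantum normal form converges uniformly in $\hbar$ for diophantine $\om$, and Paul and Stolovitch reached the Brjuno condition. We show that the normal form converges for every nonresonant $\om$, with a bound on the radius that is independent of $\om$ and has the optimal constant. We find the necessary and sufficient condition on $\om$ for the exact quantization formula to hold throughout a weighted class of symbols. For analytic symbols the normal form is Gevrey of order $2$ in $\hbar$, and in general no better. Finally, for diophantine $\om$ and smooth $\V$, we prove the quantization formula without any smallness assumption, under a positivity condition which reduces to $1+\ep\partial_t\V>0$ as $\hbar\to0$ and is sharp in that limit. No KAM iteration is used.
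\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantization formulae}
The Bohr--Sommerfeld rules describe the eigenvalues of a semiclassical operator as the values of one function on the lattice $\hbar\Z^l$, up to an error which vanishes with $\hbar$. Formulae with no error are rare when the variables do not separate. Graffi and Paul \cite{GP} found a class of operators for which one holds.

Fix $l\ge2$ and a nonresonant $\om\in\R^l$, so that $\om\cdot q\ne0$ for $q\in\Z^l\setminus\{0\}$. Let $L=-i\hbar\,\om\cdot\nabla$, on its maximal domain in $L^2(\T^l)$, and let
\[
H_\ep=L+\ep V,
\]
where $V$ is the Weyl quantization of a real symbol $\V(\om\cdot\xi,x)$. The eigenvalues $\hbar\om\cdot n$ of $L$ are dense in $\R$, so ordinary perturbation theory does not apply.

\begin{definition}
{\it $H_\ep$ obeys the exact quantization formula with function $\B$ if it has an orthonormal basis of eigenfunctions, indexed by $n\in\Z^l$, with eigenvalues $\B(\hbar\om\cdot n)$.}
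\end{definition}

The formal candidate for $\B$ is the quantum normal form (QNF) $t+\sum_{k\ge1}\B_k(t;\hbar)\ep^k$. The main theorem of \cite{GP} is a quantum version of a theorem of R\"ussmann \cite{Ru}. It states that the QNF converges uniformly in $\hbar\in[0,1]$ if $\V$ is analytic and $\om$ is diophantine, with a restriction on the diophantine constants. Paul and Stolovitch \cite{PS} removed the restriction, replaced the diophantine condition by that of Brjuno, and treated commuting families. To our knowledge theirs is the strongest result for $H_\ep$. Both proofs are Newton iterations, and both need $\ep$ small in terms of $\om$.

Here we determine what is required of $\om$, of $\ep$ and of the regularity of $\V$.

\subsection{Statement of the results}
We use the normalized measure on $\T^l=\R^l/2\pi\Z^l$ and write $\overline f$ for the mean of $f$ over $\T^l$. Set $e_n=e^{in\cdot x}$, $|q|=\sum|q_i|$ and $|\om|=\max|\om_i|$.

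A \emph{weight} is an even function $w:\Z^l\to[1,\infty)$ with $w(0)=1$ and $w(q+q')\le w(q)w(q')$. For $\rho\ge0$, let $\A(\rho,w)$ be the space of functions
\[
\F(t,x)=\sum_{q\in\Z^l}e^{iq\cdot x}\int_\R e^{ipt}\,\widehat\F_q(dp),\qquad
\|\F\|_{\rho,w}:=\sum_q w(q)\int_\R e^{\rho|p|}\,|\widehat\F_q|(dp)<\infty,
\]
where the $\widehat\F_q$ are complex measures. The symbols of \cite{GP} belong to $\A(\rho,e^{\rho|q|})$. The weight $w\equiv1$ asks only for an absolutely convergent Fourier series in $x$. The Weyl quantization of $\V(\om\cdot\xi,x)$ is
\begin{equation}\label{weyl}
Vf(x)=\sum_q\int e^{iq\cdot(x+\hbar p\om/2)}f(x+\hbar p\om)\,\Vh_q(dp).
\end{equation}

Our starting point is the following equation for $y(t,x)$ and $\B(t)$:
\begin{equation}\label{eik}
t+y+\ep\Phi(y)=\B,\qquad \overline y=0,
\end{equation}
where
\[
\Phi(y)(t,x):=\sum_q\int\exp\Big(ipt+iq\cdot\big(x+\tfrac{\hbar p\om}2\big)+i\int_0^py(t,x+\hbar r\om)\,dr\Big)\Vh_q(dp).
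\]
For $\hbar=0$ we have $\Phi(y)=\V(t+y,x)$, and \eqref{eik} is the Hamilton--Jacobi equation. Equation \eqref{eik} has a unique formal solution
\[
y=\sum_{k\ge1}y_k(t,x;\hbar)\ep^k,\qquad \B=t+\sum_{k\ge1}\B_k(t;\hbar)\ep^k .
\]
We check in the Appendix that $\B$ is the QNF. The normalizing transformation has the generating function $\xi\cdot x+\Sg(\om\cdot\xi,x)$, where
\begin{equation}\label{hom}
\Sg=\sum_{k\geq1}\Sg_k\ep^k,\qquad \om\cdot\nabla\Sg_k=y_k,\qquad\overline{\Sg_k}=0 .
\end{equation}

The first three theorems concern the hypothesis
\begin{itemize}
\item[(H1)] $\V\ne0$ is real and belongs to $\A(\rho,w)$, with $\rho>0$.
\end{itemize}

\begin{theorem}[Uniform convergence]\label{T1}
Assume {\rm(H1)}, and let $\om$ be any nonresonant vector. If $0\le\rho'<\rho$ and $|\ep|\,\|\V\|_{\rho,w}\le\rho-\rho'$, then
\begin{equation}\label{main}
\sum_{k\ge1}|\ep|^k\sup_{\hbar\in[0,1]}\big(\|\B_k\|_{\rho',w}+\|y_k\|_{\rho',w}\big)\le|\ep|\,\|\V\|_{\rho,w}.
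\end{equation}
In particular the QNF converges, uniformly in $(t,\hbar)\in\R\times[0,1]$, for
\[
|\ep|\le\rho/\|\V\|_{\rho,1}.
\]
This radius is optimal: for each $C>1$ there is a real $\V\in\A(\rho,1)$ for which $\sum\B_k(0;0)\ep^k$ has radius of convergence less than $C\rho/\|\V\|_{\rho,1}$.
\end{theorem}

The arithmetic of $\om$ enters only through \eqref{hom}. Set
\[
\gamma:=\sup_{q\ne0}\frac1{w(q)\,|\om\cdot q|}.
\]

\begin{theorem}[Quantization formula]\label{T2}
\leavevmode
\begin{enumerate}
\item Assume {\rm(H1)} and $\gamma<\infty$. For $\rho'$ and $\ep$ as in Theorem \ref{T1},
\[
\sum_{k\ge1}|\ep|^k\sup_{\hbar\in[0,1]}\|\Sg_k\|_{\rho',1}\le\gamma|\ep|\,\|\V\|_{\rho,w}.
\]
For $0<\hbar\le1$ and real $\ep$ with $|\ep|<\rho/\|\V\|_{\rho,w}$, the functions $e_n\exp(i\Sg(\hbar\om\cdot n,\cdot)/\hbar)$ form an orthogonal basis of eigenfunctions of $H_\ep$, with eigenvalues $\B(\hbar\om\cdot n)$.
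\item If $\gamma=\infty$, there is a real $\V\in\A(\rho,w)$ such that $H_\ep$ has no eigenvalue for any real $\ep\ne0$ and any $\hbar>0$.
\end{enumerate}
\end{theorem}

Graffi and Paul expressed the belief that $\B$ is Gevrey in $\hbar$. They proved $C^r$ regularity in a disc whose radius tends to $0$ as $r\to\infty$.

\begin{theorem}[Regularity with respect to $\hbar$]\label{T3}
Assume {\rm(H1)} with $w=e^{\sigma|q|}$, $\sigma>0$. Let $\rho'\ge0$, $\delta>0$ and $|\ep|\,\|\V\|_{\rho,w}\le\rho-\rho'-\delta$. Then, for every nonresonant $\om$ and every $r\ge0$,
\[
\sum_{k\ge1}|\ep|^k\sup_{\hbar\in[0,1]}\|\partial_\hbar^r\B_k\|_{\rho',1}\le|\ep|\,\|\V\|_{\rho,w}\Big(\frac{|\om|}{\delta\sigma}\Big)^r r!^2 .
\]
For all $\rho,\sigma,\om$ there is such a $\V$ for which $\hbar\mapsto\B_2(1;\hbar)$ belongs to no Gevrey class of order less than $2$.
\end{theorem}

Theorem \ref{T1} is optimal for the power series, but the quantization formula survives beyond its disc, and without analyticity. Let $V'$ be the quantization of $\partial_t\V$. Let $K=[\ep_-,\ep_+]\times[\hbar_-,\hbar_+]$, where $\ep_-<0<\ep_+$, $0\le\hbar_-\le\hbar_+\le1$ and $\hbar_+>0$. Consider the hypotheses
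\begin{itemize}
\item[(H2)] $\V$ is real, $\sum_q\int(1+|p|+|q|)^k|\Vh_q|(dp)<\infty$ for all $k$, and $\inf_{q\neq0}|q|^\tau|\om\cdot q|>0$ for some $\tau$;
\item[(H3)] $1+\ep V'\ge c$, for some $c>0$ and all $(\ep,\hbar)\in K$ with $\hbar>0$.
\end{itemize}

\begin{theorem}[Large perturbations]\label{T4}
Assume {\rm(H2)} and {\rm(H3)}. There are real functions $\B(t)$, $\Sg(t,x)$ and a complex function $a(t,x)$, jointly $C^\infty$ in their arguments and in $(\ep,\hbar)\in K$, with the following properties.
\begin{enumerate}
\item $\partial_t\B\ge c$.
\item For $\hbar>0$, the functions $e_n\cdot(ae^{i\Sg/\hbar})(\hbar\om\cdot n,\cdot)$ form an orthonormal basis of eigenfunctions of $H_\ep$, with eigenvalues $\B(\hbar\om\cdot n)$.
\item If $\hbar_-=0$, then $t+\om\cdot\nabla\Sg+\ep\V(t+\om\cdot\nabla\Sg,x)=\B(t)$ at $\hbar=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The range of the coupling constant]\label{C}
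Assume {\rm(H2)}, and let $\mathcal I$ be the interval of those $\ep$ for which $\inf(1+\ep\partial_t\V)>0$. If $[\ep_-,\ep_+]\subset\mathcal I$, the conclusion of Theorem \ref{T4} holds with $\hbar_-=0$ and some $\hbar_+,c>0$. Conversely, if it holds with $\hbar_-=0$, then $[\ep_-,\ep_+]$ lies in the closure of $\mathcal I$.
\end{corollary}

\noindent{\bf Remarks.}
\begin{itemize}
\item[(i)] Let $\beta_\om=\limsup_{|q|\to\infty}|q|^{-1}\log(1/|\om\cdot q|)$. For $w=e^{\sigma|q|}$, Theorem \ref{T2} gives the quantization formula when $\beta_\om<\sigma$ and a counterexample when $\beta_\om>\sigma$. The Brjuno condition implies $\beta_\om=0$. For $w=(1+|q|)^\tau$, the condition $\gamma<\infty$ is the diophantine condition with exponent $\tau$.
\item[(ii)] The radius in \cite{GP} is $2^{-2\tau}e^{-24(2+\tau)}/\|\V\|_{\rho,e^{\rho|q|}}$, up to the normalization of the Fourier transform. Condition (H3) holds on $[\ep_-,\ep_+]\times[0,1]$ as soon as $|\ep_\pm|\,\|\partial_t\V\|_{0,1}<1$. This range is at least $e$ times the radius in Theorem \ref{T1}.
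\item[(iii)] The diophantine condition in (H2) is necessary; see the end of Section \ref{S4}.
\item[(iv)] We describe the normalizing transformation by its generating function. The definition of convergence in \cite{GP} refers to a single exponential $e^{iW/\hbar}$, whereas the iterations of \cite{GP,PS} produce infinite products of exponentials. We assert nothing about the series for $W$. We do not treat the commuting families of \cite{PS}.
\item[(v)] In the basis $e_n$, $H_\ep$ is a lattice operator with a monotone potential. For Maryland-type potentials and diophantine frequencies, perturbative diagonalization goes back to \cite{BLS}, and convergence of the perturbation series is proved in \cite{KPS}.
\end{itemize}

\subsection{Strategy of the paper}
The operator \eqref{weyl} couples only points on the same orbit of the linear flow. On each orbit, $H_\ep$ is a first order quasi-periodic operator in one variable. Its waves travel in only one direction, so no gap can open. This explains why small divisors are absent from \eqref{eik}, which is the equation for the logarithmic derivative of such a wave (Section \ref{S2}). The same substitution gives the generalized characteristic equation for delay equations \cite{GL}; compare the special solutions in \cite{Dr}. A majorant argument then proves Theorems \ref{T1} and \ref{T3} (Section \ref{S3}). Theorem \ref{T2} needs one linear homological equation (Section \ref{S4}).

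For large $\ep$ the wave may have zeros, and we construct it differently (Section \ref{S5}). Condition (H3) is a positive commutator estimate on each orbit, and we use it in the manner of \cite{Mo,JMP}. It shows that the tempered solutions form a line bundle over $\T^l$, on which the flow acts by a scalar cocycle. The function $\B$ is the inverse of the rotation number of this cocycle. A reduction of long-range operators with small potential to a finite-dimensional center bundle was recently given, by other means, in \cite{LWYZ}. Our proof of completeness adapts the averaging argument of \cite{JK}.

\section{Norms, Weyl quantization and the eigenvalue equation}\label{S2}

The space $\A(\rho,w)$ is a Banach algebra, and its elements are bounded and holomorphic in $|\Im t|<\rho$. Since $e^{ipL}f=f(\cdot+\hbar p\om)$, formula \eqref{weyl} gives $\|V\|_{L^2\to L^2}\le\|\V\|_{0,1}$. The operator $V$ is self-adjoint because $\V$ is real.

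For $t\in\R$, let $V(t)$ and $V'(t)$ be the quantizations of $\V(t+\cdot,\cdot)$ and $\partial_t\V(t+\cdot,\cdot)$. Put $H(t)=t+L+\ep V(t)$, so that $H(0)=H_\ep$. By \eqref{weyl},
\begin{equation}\label{cov}
H(t)(e_nf)=e_n\,H(t+\hbar\om\cdot n)f,
\end{equation}
and the same identity holds for $V'(t)$.

\begin{lemma}\label{wkb}
Let $\hbar>0$. Let $S$ be a continuous complex function on $\T^l$ whose derivative $y=\om\cdot\nabla S$ along the flow is continuous. Then $u=e^{iS/\hbar}$ is in the domain of $L$, and
\[
H(t)u=(t+y+\ep\Phi(y))\,u .
\]
\end{lemma}
\begin{proof}
We have $Lu=yu$ and $u(x+\hbar p\om)=u(x)\exp(i\int_0^py(x+\hbar r\om)dr)$. Insert this in \eqref{weyl}, with $\Vh_q(dp)$ replaced by $e^{ipt}\Vh_q(dp)$.
\end{proof}

\section{Recursive estimates and convergence of the normal form}\label{S3}

\subsection{The recursion}
Let $Z_k$ be the coefficient of $\ep^{k-1}$ in $\Phi(y)$. Equation \eqref{eik} says that $\B_k=\overline{Z_k}$ and $y_k=\overline{Z_k}-Z_k$. In particular $\|\B_k\|_{\rho',w}+\|y_k\|_{\rho',w}=\|Z_k\|_{\rho',w}$. Expanding the exponential, we get
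\begin{equation}\label{rec}
Z_k=\sum_{j\ge0}\frac{i^j}{j!}\sum_{k_1+\dots+k_j=k-1}\sum_q\int\Vh_q(dp)\,e^{ipt+iq\cdot(x+\hbar p\om/2)}\prod_{h=1}^j\int_0^py_{k_h}(t,x+\hbar r_h\om)\,dr_h,
\end{equation}
where all $k_h\ge1$.

Let $\Gamma_k$ be the set of lists $(p_v,q_v,s_v)_{v=1}^k\in(\R\times\Z^l\times\R)^k$ such that $|s_v|\le P$ for all $v$, where $P:=\sum_v|p_v|$.

\begin{proposition}\label{rep}
There are complex measures $\mu_k$ on $\Gamma_k$, depending only on $\V$, such that
\begin{equation}\label{Zk}
Z_k(t,x;\hbar)=\int_{\Gamma_k}\exp\Big(i\sum_v\big[p_vt+q_v\cdot(x+\hbar s_v\om)\big]\Big)d\mu_k .
\end{equation}
If $0\le\rho'<\rho$ and $|\ep|\,\|\V\|_{\rho,w}\le\rho-\rho'$, then
\begin{equation}\label{mk}
\sum_{k\ge1}m_k|\ep|^k\le|\ep|\,\|\V\|_{\rho,w},\qquad m_k:=\int_{\Gamma_k}e^{\rho'P}\prod_vw(q_v)\,d|\mu_k| .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that \eqref{Zk} holds for all smaller indices $k'$. Then $y_{k'}$ has the same representation, with the measure $\mu_{k'}^*$ equal to $-\mu_{k'}$ restricted to $\sum q_v\ne0$. Each term of \eqref{rec} is thus an integral with respect to
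\[
\frac{i^j}{j!}\,\Vh_q(dp)\prod_{h}dr_h\,d\mu^*_{k_h},
\]
with $r_h$ running from $0$ to $p$. Map a point of this product space to a list of length $k$ as follows. Start with $(p,q,p/2)$, and append the $j$ given lists, after replacing each $s_v$ in the $h$-th list by $s_v+r_h$. The new list is in $\Gamma_k$ because $|r_h|\le|p|$. Define $\mu_k$ as the sum of the image measures. Then \eqref{Zk} holds.

Now set
\[
F(z)=\sum_qw(q)\int e^{(\rho'+z)|p|}\,|\Vh_q|(dp),
\]
so that $F(\rho-\rho')=\|\V\|_{\rho,w}$. Each integration in $r_h$ contributes a factor $|p|$. Therefore
\[
m_k\le\sum_{j\ge0}\frac{F^{(j)}(0)}{j!}\sum_{k_1+\dots+k_j=k-1}m_{k_1}\cdots m_{k_j}.
\]
The partial sums $M_N=\sum_{k\le N}m_k|\ep|^k$ consequently satisfy $M_N\le|\ep|F(M_{N-1})$, with $M_0=0$. If $M_{N-1}\le\rho-\rho'$, then $M_N\le|\ep|\,\|\V\|_{\rho,w}\le\rho-\rho'$. Induction gives \eqref{mk}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
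By \eqref{Zk} and the submultiplicativity of $w$, we have $\|Z_k\|_{\rho',w}\le m_k$ for all $\hbar$. This proves \eqref{main}. The same majorant shows that the expansion of $\Phi(y)$ converges absolutely, so the sums $y$ and $\B$ solve \eqref{eik}. The stated radius is the case $w\equiv1$, $\rho'=0$.

For optimality we use the polynomial lemma of Leja \cite{Le}. It says that if polynomials $P_k$ of degree at most $k$ are pointwise bounded on a nondegenerate segment, then for each $\delta>0$ the polynomials $(1+\delta)^{-k}P_k$ are uniformly bounded in a complex neighbourhood of the segment.

Choose $\rho<R_0<R<C\rho$, and put
\begin{equation}\label{f}
f(t)=(t^2+R_0^2)^{-1}\in\A(\rho,1),\qquad\V_\eta=\cos x_1+\eta f(t).
\end{equation}
There is $\eta_0>0$ such that $C\rho/\|\V_\eta\|_{\rho,1}>R$ for $0\le\eta\le\eta_0$. Suppose that none of these symbols has the required property. The polynomials $P_k(\eta)=R^k\B_k(0;0)$, of degree at most $k$, are then pointwise bounded on $[0,\eta_0]$. By Leja's lemma and Cauchy's estimate, the series $\sum_k\ep^k\,\partial_\eta\B_k(0;0)|_{\eta=0}$ has radius of convergence at least $R$.

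On the other hand, at $t=\hbar=0$ equation \eqref{eik} reads $y+\ep\cos x_1+\ep\eta f(y)=\B$. For $\eta=0$ its solution is $y=-\ep\cos x_1$, $\B=0$. Differentiating in $\eta$ and taking the mean, we find
\[
\partial_\eta\B|_{\eta=0}=\ep\int_{\T^l} f(\ep\cos x_1)\,dx=\frac{\ep}{R_0\sqrt{R_0^2+\ep^2}} .
\]
The radius of convergence of this function is $R_0<R$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}
Put $Q=\sum_v|q_v|$. Differentiating \eqref{Zk} $r$ times in $\hbar$ multiplies the integrand by a factor of modulus at most
\[
(|\om|PQ)^r\le r!^2\Big(\frac{|\om|}{\delta\sigma}\Big)^re^{\delta P+\sigma Q}.
\]
The estimate follows from \eqref{mk}, with $\rho'+\delta$ in place of $\rho'$.

For the example, write $\V=\sum\V_q(t)e_q$. By \eqref{rec}, $y_1=-\sum_{q\ne0}\V_q(t+\hbar\om\cdot q/2)e_q$. A second use of \eqref{rec}, symmetrized in $q\mapsto-q$, gives
\[
\B_2=-\frac12\sum_{q\ne0}\frac{|\V_q(t+\hbar\om\cdot q/2)|^2-|\V_q(t-\hbar\om\cdot q/2)|^2}{\hbar\om\cdot q}.
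\]
Take $\V=2f(t)\sum_{n\ge1}e^{-2\sigma n}\cos nx_1$, with $f$ as in \eqref{f}, and let $g=f^2$. For even $r$,
\[
\partial_\hbar^r\B_2(1;0)=-\frac{g^{(r+1)}(1)}{r+1}\Big(\frac{\om_1}2\Big)^r\sum_{n\ge1}n^re^{-4\sigma n}.
\]
The last sum is at least $r^re^{-4\sigma r}$. The function $h\mapsto g(1+h)-g(1-h)$ has poles, so there is $c_0>0$ with $|g^{(r+1)}(1)|\ge c_0^r(r+1)!$ for infinitely many even $r$. Along these $r$ we get $|\partial^r_\hbar\B_2(1;0)|\ge c_1^rr!^2$, with $c_1>0$. \qed

\section{Homological equation and the quantization formula}\label{S4}

\subsection{Proof of Theorem \ref{T2}(1)}
Solving \eqref{hom} by Fourier series gives $\|\Sg_k\|_{\rho',1}\le\gamma\|y_k\|_{\rho',w}$. The estimate on $\Sg$ thus follows from \eqref{main}.

Fix $\hbar>0$. The function $u=e^{i\Sg/\hbar}$ belongs to $\A(0,1)$ and is holomorphic in $\ep$, with values in that algebra, for $|\ep|<\ep^*:=\rho/\|\V\|_{\rho,w}$. Define
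\[
U_\ep=\sum_qe_q\int e^{ipL}\,\widehat u_q(dp).
\]
Then $\|U_\ep\|\le\|u\|_{0,1}$, the family $U_\ep$ is holomorphic in operator norm, and $U_0=1$. Moreover $U_\ep e_n=e_nu(\hbar\om\cdot n,\cdot)$. By Lemma \ref{wkb}, \eqref{eik} and \eqref{cov},
\[
H_\ep U_\ep e_n=\lambda_n(\ep)U_\ep e_n,\qquad\lambda_n(\ep)=\B(\hbar\om\cdot n).
\]

Let $\ep$ be real and $m\ne n$. Self-adjointness gives $(\lambda_m-\lambda_n)\la U_\ep e_m,U_\ep e_n\ra=0$. Both factors are real analytic on $(-\ep^*,\ep^*)$, and the first is nonzero at $\ep=0$. Hence the second vanishes identically.

Since also $|U_\ep e_n|\ge\exp(-\|\Sg\|_{0,1}/\hbar)$ pointwise, $U_\ep$ is bounded below for each $\ep\in(-\ep^*,\ep^*)$. Within the set of operators that are bounded below, the surjective ones form an open and closed subset. As $U_0=1$, every $U_\ep$ is surjective, and the vectors $U_\ep e_n$ are complete. \qed

\subsection{Proof of Theorem \ref{T2}(2)}
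We use a standard construction of Liouville type. Write $d_j=|\om\cdot q_j|$. Given $q_1,\dots,q_{j-1}$, put $\delta_j=2^{-j}\min(1,d_1,\dots,d_{j-1})$. Since $\gamma=\infty$, we can choose $q_j\neq0$ so that
\[
A_j:=\frac{\delta_j}{w(q_j)d_j}\ge\exp\big(j(1+A_1+\dots+A_{j-1})\big).
\]
In particular $d_j\le2^{-j}$. Let $\V=v(x)=\sum_j\delta_jw(q_j)^{-1}\cos(q_j\cdot x)$. Then $\|\V\|_{\rho,w}\le1$, and
\[
v_s(x):=\int_0^sv(x+r\om)\,dr=\sum_j2A_j\sin(sd_j/2)\cos(q_j\cdot x+s\,\om\cdot q_j/2).
\]

Suppose that $H_\ep u=\lambda u$ with $\|u\|=1$, and put $\kappa=\ep/\hbar\neq0$. Then
\[
u(x+s\om)=e^{i\lambda s/\hbar-i\kappa v_s(x)}u(x).
\]
By ergodicity $|u|=1$ almost everywhere. Hence $\Psi(s)=\la u,u(\cdot+s\om)\ra$ satisfies $|\Psi(s)|=|\int e^{-i\kappa v_s}dx|$.

Let $s\in[1/d_j,2/d_j]$, and split $v_s$ into three parts.
\begin{itemize}
\item The terms of index greater than $j$ add up to at most $s\sum_{k>j}\delta_k\le2^{1-j}$ in modulus.
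\item The terms of index less than $j$ contribute to $e^{-i\kappa v_s}$ a factor whose $\|\cdot\|_{0,1}$ norm is at most $\exp(2|\kappa|\sum_{k<j}A_k)$.
\item The $j$-th term contributes $e^{iz\cos(q_j\cdot x+\varphi)}$, with $z$ real and $|z|\ge2\sin(1/2)|\kappa|A_j$. By van der Corput's lemma, all Fourier coefficients of this function are bounded by $C|z|^{-1/3}$.
\end{itemize}
Therefore
\[
|\Psi(s)|\le2^{1-j}|\kappa|+C(|\kappa|A_j)^{-1/3}\exp\Big(2|\kappa|\sum_{k<j}A_k\Big),
\]
which tends to $0$ as $j\to\infty$. But $\Psi(s)=\sum|\widehat u(n)|^2e^{is\om\cdot n}$ is almost periodic and $\Psi(0)=1$. So every sufficiently long interval contains a point where $|\Psi|>1/2$. This is a contradiction. \qed

If $\om$ is not diophantine, the construction works with $(1+|q_j|)^j$ in place of $w(q_j)$. It gives a smooth $v$, for which $V'=0$ and $H_\ep$ has no eigenvalue when $\ep\ne0$. This proves Remark (iii).

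\section{Large perturbations}\label{S5}

In this section we assume (H2) and (H3), and we do not use Sections \ref{S3} and \ref{S4}. Scalar products are antilinear in the first argument.

\subsection{Restriction to the orbits}
For $z=(\theta,E,\ep,\hbar)\in\T^l\times\R\times K$, define operators on functions of $s\in\R$ by
\[
V_\theta\psi(s)=\sum_q\int e^{iq\cdot(\theta+\hbar(s+p/2)\om)}\psi(s+p)\,\Vh_q(dp),\qquad A=A_z=-i\partial_s+\ep V_\theta-E .
\]
Define $V'_\theta$ in the same way, with $ip\,\Vh_q(dp)$ in place of $\Vh_q(dp)$. These operators are self-adjoint in $L^2(\R)$, and $i[A,s]=1+\ep V_\theta'$.

\begin{lemma}\label{dual}
For fixed $\ep$ and $\hbar>0$, we have $1+\ep V'\ge c$ if and only if $1+\ep V'_\theta\ge c$ for all $\theta$.
\end{lemma}
\begin{proof}
The family $V'(t)$ is norm continuous. By \eqref{cov}, it is unitarily equivalent to $V'$ for $t$ in the dense set $\hbar\om\cdot\Z^l$. So the first inequality is equivalent to $1+\ep V'(t)\ge c$ for all $t$. The unitary map
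\[
F(\theta,s)\longmapsto(2\pi)^{-1/2}\int e^{-its}F(x-\hbar s\om,s)\,ds
\]
carries $\int^\oplus V'_\theta\,d\theta$ to $\int^\oplus V'(t)\,dt$. Since $V'_\theta$ is norm continuous in $\theta$, the lemma follows.
\end{proof}

By strong continuity in $\hbar$, the inequality $1+\ep V'_\theta\ge c$ holds on all of $K$, including $\hbar=0$ if $\hbar_-=0$.

Write $\la s\ra=(1+s^2)^{1/2}$. Let $X_{\alpha,\beta}$ be the Hilbert space with norm
\[
\|\psi\|_{\alpha,\beta}^2=\int_{-\infty}^0\la s\ra^{2\alpha}|\psi|^2ds+\int_0^\infty\la s\ra^{2\beta}|\psi|^2ds,
\]
and put $X_N=X_{N,N}$. Translation by $p$ has norm $O(\la p\ra^{|\alpha|+|\beta|})$ on $X_{\alpha,\beta}$. Together with (H2) and Minkowski's inequality, this gives the following rule.
\begin{quote}
$(\ast)$ If the integrand defining $V_\theta$ is multiplied by a function bounded by $\la s\ra^j(1+|p|+|q|)^N$, with $j\in\Z$, the resulting operator is bounded from $X_{\alpha,\beta}$ to $X_{\alpha-j,\beta-j}$.
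\end{quote}
In particular, the derivatives of $A_z$ of order $j\ge1$ in $z$ lower both indices by at most $j$.

\subsection{Resolvent estimates}

\begin{lemma}\label{lap}
Let $\alpha>-\frac12>\beta$ and $0\le\eta\le1$. For each $f\in X_{\alpha+1,\beta+1}$, the equation $(A-i\eta)\psi=f$ has a unique solution $\psi=G_+f$ in $X_{\alpha,\beta}$. It satisfies
\begin{equation}\label{apr}
\|\psi\|_{\alpha,\beta}\le C\|(A-i\eta)\psi\|_{\alpha+1,\beta+1},
\end{equation}
with $C$ independent of $z$ and $\eta$. The same holds for $A+i\eta$ when $\beta>-\frac12>\alpha$; we denote the solution by $G_-f$.

For each $k$ and all large $N$, the operators $G_\pm:X_N\to X_{-N}$ are of class $C^k$ in $(z,\eta)$, in operator norm.
\end{lemma}
\begin{proof}
Choose a smooth $m_1>0$ with $m_1'<0$, equal to $|s|^{2\alpha+1}$ near $-\infty$ and to $s^{2\beta+1}$ near $+\infty$. For $R\ge1$ put $m(s)=m_1(s/R)$ and $g=\sqrt{-m'}$. Then $|g'/g|\le C/(R+|s|)$. Hence, for some $N_0$ independent of $R$, the ratio $g(s+r)/g(s)$ lies between $(1+|r|/R)^{-N_0}$ and $(1+|r|/R)^{N_0}$. It follows that
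\[
m(s+p)-m(s)=-\int_0^pg(s+r)^2dr=-p\,g(s)g(s+p)\big(1+O(\la p\ra^{N_1}/R)\big)
\]
for some $N_1$. By $(\ast)$,
\[
i[A,m]=-g\,\big(1+\ep V'_\theta+O(1/R)\big)\,g,
\]
where the error is measured in the operator norm on $L^2(\R)$. Fix $R$ so large that $i[A,m]\le-\frac c2g^2$. For compactly supported $\psi\in H^1(\R)$,
\[
2\Im\la m\psi,(A-i\eta)\psi\ra=\la\psi,i[A,m]\psi\ra-2\eta\la\psi,m\psi\ra\le-\tfrac c2\|g\psi\|^2 .
\]
Thus $\|g\psi\|\le\frac4c\|(m/g)(A-i\eta)\psi\|$, which is \eqref{apr} for such $\psi$.

Next let $\psi\in X_{\alpha,\beta}$ satisfy $(A-i\eta)\psi\in X_{\alpha+1,\beta+1}$. Then $\psi\in H^1_{\rm loc}$. Put $\chi_n=\chi_0(\cdot/n)$, where $\chi_0\in C_c^\infty$ equals $1$ near $0$. Uniformly in $n$,
\[
|\chi_n'(s)|\le C/\la s\ra,\qquad|\chi_n(s+p)-\chi_n(s)|\le C\la p\ra^2/\la s\ra,
\]
and both left sides tend to $0$ pointwise. By dominated convergence, $[A,\chi_n]\psi\to0$ in $X_{\alpha+1,\beta+1}$. So \eqref{apr} extends to $\psi$, and uniqueness follows. The estimate for $A+i\eta$ is proved in the same way, with an increasing weight.

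Apply the latter estimate with the indices $(-\alpha-1,-\beta-1)$. It shows that the functional $(A+i\eta)\phi\mapsto\la f,\phi\ra$, defined for $\phi\in C_c^\infty$, is bounded in the norm of $X_{-\alpha,-\beta}$. The Hahn--Banach theorem then gives a solution in $X_{\alpha,\beta}$. The case of $G_-$ is symmetric.

By uniqueness, $G_+f$ does not depend on the admissible pair of indices. Absorb $\eta$ into $z$ and $-i\eta$ into $A_z$. Uniqueness also gives
\[
G_+(z)-G_+(z')=G_+(z)(A_{z'}-A_z)G_+(z')
\]
on $X_{\alpha,\beta}$, when $\alpha$ is large and $\beta\le-1$. We start from $X_N\subset X_{N,-1}$ and iterate this identity, using Taylor's formula for $A_z$. Each factor $G_+$ lowers both indices by $1$, and each derivative of $A_z$ lowers them by at most its order. If $N$ is large in terms of $k$, all the indices met in $k+1$ iterations are admissible. This proves that $G_+$ is $C^k$, and likewise for $G_-$.
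\end{proof}

For $\eta>0$ and $f\in C_c^\infty$, $G_\pm f$ is given by the $L^2$ resolvent. Set
\[
\Delta_z=-i(G_+-G_-)|_{\eta=0}.
\]
By Lemma \ref{lap} and Stone's formula, $\Delta_z$ is a nonnegative form and
\begin{equation}\label{stone}
\|f\|^2=\frac1{2\pi}\int_\R\la f,\Delta_zf\ra\,dE,\qquad f\in C_c^\infty(\R).
\end{equation}

\subsection{The generalized eigenfunctions}
Let $\chi$ be smooth, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Define the current operator $J=i[A,\chi]$. We have $|\chi(s+p)-\chi(s)|\le C_N\la p\ra^N\la s\ra^{-N}$ for all $N$. By $(\ast)$, $J$ maps $X_{-N}$ to $X_N$ for every $N$, and depends smoothly on $z$.

\begin{proposition}\label{psi}
There is a function $\psi_z(s)$, jointly smooth in $(z,s)$ and equal to $e^{iEs}$ at $\ep=0$, such that $\psi_z\in X_{-1}$ and
\[
A\psi_z=0,\qquad\la\psi_z,J\psi_z\ra=1,\qquad\Delta_zf=\la\psi_z,f\ra\,\psi_z .
\]
\end{proposition}
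\begin{proof}
Let $\mathcal N_z$ be the space of solutions of $A\psi=0$ in $\bigcup_NX_{-N}$. The operator $\Delta_z$ maps $\bigcap_NX_N$ into $\mathcal N_z\cap X_{-1}$. If $\psi\in\mathcal N_z$, then $A(\chi\psi)=-iJ\psi$ and $A((1-\chi)\psi)=iJ\psi$. Uniqueness in Lemma \ref{lap} gives $\chi\psi=-iG_+J\psi$ and $(1-\chi)\psi=iG_-J\psi$. Adding these,
\begin{equation}\label{proj}
\psi=\Delta_zJ\psi .
\end{equation}
Thus $\Pi=\Delta_zJ$ is a projection of $X_{-N}$ onto $\mathcal N_z$ for every $N\ge1$. It is $C^k$ in $z$, in operator norm, when $N$ is large. A norm continuous family of projections has constant rank, and $\mathcal N_z$ is spanned by $e^{iEs}$ when $\ep=0$. Hence $\dim\mathcal N_z=1$ for all $z$.

To obtain a smooth section we use Kato's parallel transport. Solve the linear equation
\[
\partial_\ep\psi=(\partial_\ep\Pi)\psi,\qquad\psi|_{\ep=0}=e^{iEs},
\]
in $X_{-N}$. The solution is nonzero and does not depend on the large number $N$. For each $k$, it is $C^k$ in $z$ once $N$ is large enough. Since $\Pi(\partial_\ep\Pi)\Pi=0$, the vector $\phi=(1-\Pi)\psi$ solves $\partial_\ep\phi=-\Pi(\partial_\ep\Pi)\phi$, with zero initial value. So $\phi=0$, and $\psi$ spans $\mathcal N_z$. Joint smoothness in $(z,s)$ follows by repeatedly differentiating $\partial_s\psi=i(E-\ep V_\theta)\psi$.

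The form $\Delta_z$ is nonnegative and its range is spanned by $\psi$. So $\Delta_zf=\lambda\la\psi,f\ra\psi$ with $\lambda\ge0$. By \eqref{proj}, $\lambda\la\psi,J\psi\ra=1$. It remains to divide $\psi$ by the smooth positive function $\la\psi,J\psi\ra^{1/2}$, which equals $1$ at $\ep=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\emph{Step 1: the cocycle.}
We display only the dependence on $\theta$. Translation by $r$ in the variable $s$ conjugates $V_\theta$ to $V_{\theta+\hbar r\om}$, and hence $\Delta_\theta$ to $\Delta_{\theta+\hbar r\om}$. By Proposition \ref{psi},
\[
\psi_\theta(s+r)=\zeta(\theta,r)\,\psi_{\theta+\hbar r\om}(s),\qquad|\zeta|=1 .
\]
The function $\zeta$ is smooth in all variables, and
\[
\zeta(\theta,r+r')=\zeta(\theta,r)\zeta(\theta+\hbar r\om,r').
\]
Put $T(\theta)=-i\partial_r\zeta(\theta,0)$, which is real, and $a_0(\theta)=\psi_\theta(0)$. Then
\begin{equation}\label{bloch}
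\psi_\theta(s)=\exp\Big(i\int_0^sT(\theta+\hbar r\om)\,dr\Big)\,a_0(\theta+\hbar s\om).
\end{equation}

Let $I=\overline T$. Since $\om$ is diophantine, the equation $\om\cdot\nabla S_0=T-I$ has a real solution of mean zero, smooth in $z$. For $\hbar>0$ put $u=a_0e^{iS_0/\hbar}$. Then \eqref{bloch} becomes
\begin{equation}\label{bloch2}
\psi_\theta(s)=e^{-iS_0(\theta)/\hbar}\,e^{iIs}\,u(\theta+\hbar s\om).
\end{equation}
The equation $A\psi_\theta=0$, evaluated at $s=0$, now reads
\begin{equation}\label{eig}
H(I)u=Eu .
\end{equation}

\emph{Step 2: monotonicity.}
Insert \eqref{bloch2} in $\la\psi_\theta,J\psi_\theta\ra=1$ and average over $\theta$. After the change of variable $x=\theta+\hbar s\om$, the variable $s$ appears only in $\chi'(s)$ and $\chi(s+p)-\chi(s)$. Their integrals are $1$ and $p$. Therefore
\[
\la u,(1+\ep V'(I))u\ra=1 .
\]
Differentiate \eqref{eig} in $E$ and take the scalar product with $u$. This gives $\partial_EI=\|u\|^2=\|a_0\|^2$. By (H3) and the boundedness of $V'$,
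\[
0<C^{-1}\le\partial_EI=\|a_0\|^2\le c^{-1}.
\]
If $\hbar_-=0$, these relations extend to $\hbar=0$ by continuity.

So $E\mapsto I$ is a diffeomorphism of $\R$. Let $\B$ be its inverse, and let $\Sg=S_0$ and $a=a_0/\|a_0\|$, both evaluated at $E=\B(t)$. These functions are smooth, and (1) holds. At $\hbar=0$, \eqref{bloch} says that $\psi_\theta$ is a nonzero multiple of $e^{iT(\theta)s}$. Hence $T+\ep\V(T,\theta)=E$, which is (3).

\emph{Step 3: completeness.}
Fix $\hbar>0$ and put $\phi_t=(ae^{i\Sg/\hbar})(t,\cdot)$. By \eqref{eig} and \eqref{cov}, the functions $e_n\phi_{t+\hbar\om\cdot n}$ are normalized eigenfunctions of $H(t)$. Their eigenvalues $\B(t+\hbar\om\cdot n)$ are distinct, so they are orthogonal. By Bessel's inequality,
\[
\Sigma(t):=\sum_n|\la e_0,e_n\phi_{t+\hbar\om\cdot n}\ra|^2=\sum_n|\widehat\phi_{t+\hbar\om\cdot n}(-n)|^2\le1 .
\]

Take $0\ne f\in C_c^\infty(\R)$, with unitary Fourier transform $\widehat f$. Use \eqref{stone}, Proposition \ref{psi}, \eqref{bloch2} and $dt=\|u\|^2dE$ to get
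\[
\|f\|^2=\frac1{2\pi}\int\big|\big\la e^{its}\phi_t(\theta+\hbar s\om),f(s)\big\ra_{L^2(ds)}\big|^2dt .
\]
Average over $\theta$ and apply Parseval's identity:
\[
\|f\|^2=\int\sum_n|\widehat\phi_t(n)|^2\,|\widehat f(t+\hbar\om\cdot n)|^2dt=\int\Sigma(t)\,|\widehat f(t)|^2dt .
\]
As $\widehat f\neq0$ almost everywhere, $\Sigma=1$ almost everywhere.

We claim that the series $\Sigma$ converges locally uniformly. Bessel's inequality for $H(t)e_0$ gives
\[
\sum_n\B(t+\hbar\om\cdot n)^2\,|\widehat\phi_{t+\hbar\om\cdot n}(-n)|^2\le\|H(t)e_0\|^2 .
\]
By (1), the terms of $\Sigma$ with $|\om\cdot n|>\Lambda$ therefore add up to $O(\Lambda^{-2})$, uniformly for bounded $t$. In the other terms $t+\hbar\om\cdot n$ stays in a compact set, so they are at most $C_\Lambda(1+|n|)^{-2l}$ by smoothness. This proves the claim.

Hence $\Sigma$ is continuous, and $\Sigma\equiv1$. Taking $t=\hbar\om\cdot m$, we see that $e_0$ lies in the closed span of the functions $e_n\phi_{\hbar\om\cdot(m+n)}$. Multiplying by $e_m$, we see that $e_m$ lies in the closed span of the functions $e_n\phi_{\hbar\om\cdot n}$. Since $m$ is arbitrary, (2) follows. \qed

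\subsection{Proof of Corollary \ref{C}}
Here only (H2) is assumed. After the dilation $s\mapsto\hbar s$, the operator $V'_\theta$ is the semiclassical Weyl quantization on $\R$ of $\partial_t\V(\xi,\theta+s\om)$. All derivatives of this symbol are bounded, uniformly in $\theta$. If $\ep_\pm\in\mathcal I$, G\aa rding's inequality \cite[\S4.7]{Zw} gives $1+\ep_\pm V'_\theta\ge c>0$ for small $\hbar$. By convexity in $\ep$ and Lemma \ref{dual}, (H3) holds.

Conversely, assume (1) and (3), and put $T=t+\om\cdot\nabla\Sg$ at $\hbar=0$. The function $\B$ maps $\R$ onto $\R$ and $T-\B$ is bounded, so $T(\cdot,x)$ is onto for each $x$. Differentiating (3) gives
\[
(1+\ep\partial_t\V(T,x))\,\partial_tT=\partial_t\B>0 .
\]
Thus $1+\ep\partial_t\V$ has no zero for $\ep\in[\ep_-,\ep_+]$. It is positive, because it equals $1$ at $\ep=0$. Positivity at $\ep_\pm$ implies $(\ep_-,\ep_+)\subset\mathcal I$. \qed

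\appendix
\section{The quantum normal form}

The QNF is usually defined by a formal unitary conjugation
\[
e^{iW/\hbar}H_\ep e^{-iW/\hbar}=L+\sum_{k\ge1}B_k\ep^k,
\]
where $W=O(\ep)$ and each $B_k$ is diagonal in the basis $e_n$; see \cite{GP}. The construction makes sense when $\V$ is a trigonometric polynomial in $x$, and also when $\om$ is diophantine and $w=e^{\sigma|q|}$.

\begin{proposition}
In both cases $B_k=\B_k(L;\hbar)$ for $\hbar>0$, where $\B_k$ is defined by \eqref{eik}.
\end{proposition}
\begin{proof}
In both cases each $\Sg_k$ is smooth in $x$. By Lemma \ref{wkb}, applied order by order, $u=e_n\exp(i\Sg(\hbar\om\cdot n,\cdot)/\hbar)$ is a formal eigenvector of $H_\ep$, with formal eigenvalue $\lambda=\B(\hbar\om\cdot n)$. The conjugation provides a second formal eigenvector $\tilde u=e^{-iW/\hbar}e_n$. Its eigenvalue $\tilde\lambda=\hbar\om\cdot n+\sum\la e_n,B_ke_n\ra\ep^k$ is real. By symmetry of $H_\ep$, we have $(\lambda-\tilde\lambda)\la\tilde u,u\ra=0$. Since $\la\tilde u,u\ra=1+O(\ep)$, it follows that $\lambda=\tilde\lambda$.
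\end{proof}

By \eqref{rec}, $\B_k$ is a continuous polynomial map from $\A(\rho,w)$ to $\A(\rho',w)$ for $\rho'<\rho$. Trigonometric polynomials in $x$ are dense in $\A(\rho,w)$. So, for the pairs $(\om,\V)$ for which the formal conjugation is not defined, \eqref{eik} gives the unique continuous extension of the QNF.

The same proof identifies the Taylor series at $\ep=0$ of the function $\B$ of Theorem \ref{T4} with the QNF, because $\phi_t=1$ at $\ep=0$.

\end{document}
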